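\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The sharp range of the parabolic Harnack inequality]{The sharp range of the Harnack inequality for non-homogeneous parabolic equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the gradient term of a uniformly parabolic equation in non-divergence form may grow if nonnegative solutions are to satisfy a Harnack inequality without an a priori bound. For growth of order $|Du|^q$ in dimension $n\ge2$, the inequality holds if and only if $q<q_*$. The exponent $q_*>1$ is characterized through the homogeneous Pucci equation, and it equals $1+1/n$ when the two ellipticity constants coincide. The inequality holds on fixed cylinders, and its form near zero is optimal. It contains the intrinsic inequalities of Arya and of Arya and Julin, which require almost linear growth.
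\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the statement of the main result}

We study nonnegative viscosity solutions of
\[
F(D^2u,Du,x,t)-u_t=0,
\]
where $F$ is uniformly elliptic with constants $0<\lambda\le\Lambda$, and $|F(0,p,x,t)|\le\phi(|p|)$ for a nondecreasing function $\phi:[0,\infty)\to[0,\infty)$. All that we use of the equation is the pair of extremal inequalities
\begin{equation}\label{ext}
P^-(D^2u)-u_t\le\phi(|Du|),\qquad P^+(D^2u)-u_t\ge-\phi(|Du|).
\end{equation}
We write $u\in S(\phi;\Omega)$ if $u\in C(\Omega)$ satisfies \eqref{ext} in the viscosity sense.

Put $\eta(s)=\phi(s)/s$. The Harnack inequalities of Julin \cite{J}, Arya \cite{A}, and Arya and Julin \cite{AJ} rest on three assumptions:
\begin{enumerate}
\item[(P1)] $\phi$ is increasing and locally Lipschitz in $(0,\infty)$, $\eta\ge1$, and $\eta$ is nonincreasing on $(0,1)$ and nondecreasing on $[1,\infty)$;
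\item[(P2)] $s\eta'(s)\log\eta(s)/\eta(s)\to0$ as $s\to\infty$;
\item[(P3)] $\eta(st)\le\Lambda_0\eta(s)\eta(t)$ for all $s,t>0$.
\end{enumerate}
Under (P2), $\eta$ grows more slowly than every positive power. We replace these assumptions by a single bound at infinity, and we find the exact power at which the Harnack inequality breaks down.

\subsection*{Statement of the main result}

For $z=(x,t)$ let $\|z\|=\max\{|x|,|t|^{1/2}\}$ and
\[
Q_r(z)=B_r(x)\times(t-r^2,t],\qquad \tQ_r(z)=B_r(x)\times(t-r^2,t+r^2).
\]
The center is omitted when it is the origin. The critical exponent is defined in terms of the equation without gradient term.

\begin{dfn}\label{def}
A \emph{crossing} is the graph $\Gamma=\{(g(t),t):-\tau\le t\le0\}\subset\overline{Q_1}$ of a continuous piecewise linear function $g$ with $g(0)=0$ and $\|(g(-\tau),-\tau)\|=1$. Let $\Gamma_r=\bigcup_{z\in\Gamma}\tQ_r(z)$ and $K=\overline{B_{1/2}}\times\{2\}$. For $0<r\le1/2$, let $h(r)$ be the infimum of $\min_Kv$ over all crossings $\Gamma$ and all continuous $v\ge0$ such that
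\[
P^-(D^2v)-v_t\le0\ \text{ in }\tQ_2,\qquad v\ge1\ \text{ in }\Gamma_r.
\]
We set
\[
\gamma_*=\liminf_{r\to0}\frac{\log h(r)}{\log r},\qquad q_*=q_*(n,\lambda,\Lambda)=1+\frac1{1+\gamma_*}.
\]
\end{dfn}

We compare values on $Q_\rho^-=B_\rho\times[-3\rho^2,-\rho^2/2]$ with values on $Q_\rho^+=B_\rho\times[-\rho^2/4,0]$. If $\phi(s)=O(s^q)$ as $s\to\infty$, then the following majorant of $\eta$ is finite:
\[
\eta_q(s)=\sup_{p\ge s}\,(s/p)^{q-1}\eta(p).
\]

\begin{thrm}\label{main}
\begin{enumerate}[(a)]
\item Let $1<q<q_*$, and let $\phi$ be nondecreasing with $\phi(s)=O(s^q)$ as $s\to\infty$. There is $C_0=C_0(n,\lambda,\Lambda,q)$ such that, for every $\rho>0$ and every nonnegative $u\in S(\phi;Q_{2\rho})$,
\begin{equation}\label{harnack}
\int_{\inf_{Q_\rho^+}u}^{\sup_{Q_\rho^-}u}\frac{ds}{s\,\big(1+\rho\,\eta_q(s/\rho)\big)^2}\le C_0.
\end{equation}
If $u$ does not depend on $t$, the exponent $2$ may be replaced by $1$.
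\item Let $q_*\le q<2$. For every $\ve>0$ there is a nonnegative $u\in S(s^q;Q_2)$ with
\[
\inf_{Q_1^+}u\le\ve\qquad\text{and}\qquad\sup_{Q_1^-}u\ge1/\ve.
\]
\end{enumerate}
\end{thrm}

\begin{thrm}\label{value}
If $n=1$, then $q_*=2$. If $n\ge2$, then
\[
\max\Big\{n,\ (n-1)\frac\Lambda\lambda\Big\}\le\frac1{q_*-1}\le\min\Big\{n\frac\Lambda\lambda,\ (n-1)\frac\Lambda\lambda+11\Big\}.
\]
In particular $q_*>1$ always, and $q_*=1+1/n$ if $\lambda=\Lambda$.
\end{thrm}

\begin{rmrk}
Let $n\ge2$ and $\phi(s)=s+s^q$ with $q>1$. Then an estimate $\sup_{Q_1^-}u\le C\inf_{Q_1^+}u$ holds for all nonnegative solutions with sufficiently small infimum if and only if $q<q_*$. Indeed, $\eta_q=\eta$ is bounded near $0$, and $s^{q_*}\le s+s^q$ when $q\ge q_*$. For $|u_t-\Delta u|\le|Du|+|Du|^q$ the exact range is therefore $q<1+1/n$.
\end{rmrk}

The backward and the forward intrinsic inequalities are special cases of \eqref{harnack}.

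\begin{cor}\label{intrinsic}
In the setting of Theorem \ref{main}(a), let $z^\pm\in Q^\pm_\rho$, and let $m>0$ be either of the values $u(z^-)$, $u(z^+)$. There is $C=C(n,\lambda,\Lambda,q)$ such that
\[
\rho\,\eta_q(m/\rho)\le1/C\quad\Longrightarrow\quad u(z^-)\le Cu(z^+).
\]
Under (P1)--(P3), the hypothesis holds whenever $\rho\le c\,m/(\phi(m)+m)$, with $c=c(n,\lambda,\Lambda,\phi)>0$.
\end{cor}

Under (P1), $\eta_q$ is comparable to $\eta$ on $(0,1]$ whenever it is finite. The next result then shows that the integrand in \eqref{harnack} cannot be replaced by one of larger order as $s\to0$.

\begin{thrm}\label{optimal}
Assume (P1) and $\eta(0+)=\infty$, and let $I=\int_0^1\frac{ds}{s\eta(s)^2}$.
\begin{enumerate}[(a)]
\item If $I<\infty$, some nonnegative $u\in S(\phi;Q_2)$ is positive in $Q_1^-$ and vanishes in $Q_1^+$.
\item If $I=\infty$, there are positive $u\in S(\phi;Q_2)$ with arbitrarily small supremum and
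\[
\int_{\inf_{Q_1^+}u}^{\sup_{Q_1^-}u}\frac{ds}{s\eta(s)^2}\ge(\lambda+6)^{-2}.
\]
\end{enumerate}
\end{thrm}

\begin{rmrk}
Suppose that $\phi$ satisfies (P1) and the growth bound of Theorem \ref{main}(a). Then the strong minimum principle, in the form that $\inf_{Q_1^+}u=0$ forces $u=0$ in $Q_1^-$, holds exactly when $I=\infty$. This is stronger than the Osgood condition $\int_0^1ds/\phi=\infty$ of the elliptic theory. For $\phi(s)=s(1+|\log s|)^a$ with $0<a\le1$, the Osgood condition always holds, but $I=\infty$ only for $a\le1/2$.
\end{rmrk}

We now describe the earlier work. The case of linear $\phi$ is the theorem of Krylov and Safonov \cite{KS}, proved for viscosity solutions by Wang \cite{W1}. Up to quadratic growth it is classical that a Harnack inequality survives if its constant may depend on $\sup u$. Under (P1)--(P3), Julin \cite{J} proved $\int_{\inf u}^{\sup u}ds/\phi\le C$ for elliptic equations. Under the same assumptions, Arya \cite[Theorem 1.2]{A} proved the backward case of Corollary \ref{intrinsic}.

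The closest work is \cite{AJ}. Still under (P1)--(P3), it proves the forward case, and a parabolic version of Julin's inequality with waiting times that depend on the solution. Theorem \ref{optimal} shows that those waiting times cannot be fixed. In support of (P2), \cite[Theorem 1.1]{AJ} also shows that for $n\ge3$ and each $q>1$ there are ellipticity constants for which the Harnack inequality fails. By Theorems \ref{main} and \ref{value}, that obstruction disappears for $q$ close to $1$ once the ellipticity constants are fixed.

\medskip

The proof is based on the invariance of $S(s^q)$ under
\begin{equation}\label{scale}
u\mapsto r^\gamma u(rx,r^2t),\qquad \gamma=\gamma(q)=\frac{2-q}{q-1},\qquad(\gamma+1)q=\gamma+2.
\end{equation}
Note that $q<q_*$ is equivalent to $\gamma>\gamma_*$. If a solution exceeds $r^{-\gamma}$ at one point, the maximum principle produces a whole crossing on which it is that large. An induction on the size of the solution thickens the crossing to a tube of width $r$. The tube contributes $r^{-\gamma}h(r)$ at later times, which is large if $\gamma>\gamma_*$. Conversely, we construct solutions that are huge in a thin tube and are controlled by $r^{-\gamma}h(r)$ far from it. To reach the endpoint $q=q_*$, we show that the gradient term absorbs a definite amount at every intermediate scale.

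Several ideas come from elsewhere. The chain of intrinsic estimates in Section \ref{s:a} is close to the one in \cite{AJ}, whose counterexample also concentrates in a thin tube. The gain of one dimension, and its sharpness, have a counterpart for divergence-free drifts; see Albritton and Dong \cite{AD}. The function $h$ is modeled on Beurling's estimate for harmonic measure. The barrier in Lemma \ref{wlem} is the blow-up profile of Lasry and Lions \cite{LL}. Finally, $1+1/n$ is the critical exponent $(d+2)/(d+1)$ of the viscous Hamilton--Jacobi equation \cite{BL} in dimension $d=n-1$.

We do not obtain a closed formula for $q_*$ when $n\ge2$ and $\lambda<\Lambda$. We also do not treat logarithmic corrections such as $s^{q_*}/\log s$, and we do not claim that $q_*$ is sharp for time-independent solutions.

Section \ref{s:n} contains the preliminaries and the example that proves Theorem \ref{optimal}. Theorem \ref{main} and Corollary \ref{intrinsic} are proved in Section \ref{s:m}. The appendix contains the proofs of Theorem \ref{value} and of a linearization lemma.

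\section{Notations and Preliminaries}\label{s:n}

The Pucci operators $P^-(M)$ and $P^+(M)$ are the minimum and the maximum of $\tr(aM)$ over the symmetric matrices $a$ with $\lambda I\le a\le\Lambda I$. We write
\[
L^\pm u=u_t-P^\pm(D^2u).
\]
A \emph{supersolution} is a continuous function with $L^-v\ge0$ in the viscosity sense. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. The parabolic boundary is denoted by $\partial_p$.

The function $s\eta_q(s)=\sup_{\sigma\ge1}\sigma^{-q}\phi(\sigma s)$ is nondecreasing, and $s^{1-q}\eta_q(s)$ is nonincreasing. Hence, for $\sigma\ge1$, $s>0$ and $p\ge0$,
\begin{equation}\label{eta}
\sigma^{-1}\eta_q(s)\le\eta_q(\sigma s)\le\sigma^{q-1}\eta_q(s),\qquad \phi(p)\le s\eta_q(s)\big(1+(p/s)^q\big).
\end{equation}

We begin with a standard barrier.

\begin{lemma}\label{expand}
\begin{enumerate}[(a)]
\item Let $g$ be continuous and piecewise linear on $[t_0,t_1]$, let $s>0$, and put $b=1-|x-g(t)|^2/s^2$. There is $\alpha=\alpha(n,\lambda,\Lambda,s,\operatorname{Lip}g)$ such that $\psi=e^{-\alpha(t-t_0)}b_+^2$ satisfies $L^-\psi\le0$ in $\{b>0\}$, between the break points of $g$. Thus a nonnegative supersolution in this tube that is at least $1$ on its base lies above $\psi$.
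\item Let $v\ge0$ be a supersolution in $B_R\times[t_0,t_1]$, with $v\ge1$ on $B_s(x_0)\times\{t_0\}$ and $B_s(x_0)\subset B_R$. Then $v\ge c$ in $B_{R-s}\times[t_0+s^2,t_1]$, where $c>0$ depends only on $n,\lambda,\Lambda$ and on upper bounds for $R/s$ and $(t_1-t_0)/s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e^{\alpha(t-t_0)}L^-\psi\le-\alpha b^2+Cb-8\lambda s^{-2}(1-b)$, which is negative on $0<b\le1$ for large $\alpha$. This gives (a). For (b), rescale to $s=1$ and take $g$ linear.
\end{proof}

We refer to (b) as \emph{expansion of positivity}. It shows that $h(r)>0$, and $v\equiv1$ shows that $h(r)\le1$.

Next we recall the weak Harnack inequality and the local maximum principle \cite{W1}, \cite[Section 4]{IS}. The geometry used here follows from the usual one by a covering and Lemma \ref{expand}. Set
\[
D=B_5\times(-5,10],\qquad T=B_1\times[8,10].
\]

\begin{lemma}\label{KS}
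There are universal $p_0,C>0$ such that:
\begin{enumerate}[(a)]
\item if $v\ge0$ is a supersolution in $D$, then $\|v\|_{L^{p_0}(Q_1)}\le C\inf_Tv$;
\item if $v\in C(\overline{Q_1})$ and $L^+v\le0$ in $Q_1$, then $v(0,0)\le C\|v_+\|_{L^{p_0}(Q_1)}$.
\end{enumerate}
\end{lemma}

The following classical facts are used only for Theorem \ref{main}(b). Here $\Omega$ is a cylinder over a ball, and all problems have zero data on $\partial_p\Omega$.
\begin{enumerate}
\item[(E1)] If $\chi\ge0$ is smooth with compact support, then $L^-U=\chi(1-U)$ has a solution that is continuous in $\overline\Omega$ and $C^{2,1}$ in $\Omega$. Moreover, $|DU(z)|\le C(r^{-1}\sup|U|+r\sup|L^-U|)$ with $C$ universal whenever $Q_r(z)\subset\Omega$. See \cite[Chapter 6]{K} and \cite{W2}.
\item[(E2)] Let $\cL=\partial_t-\tr(aD^2)$, with $a$ smooth and uniformly elliptic in $\overline\Omega$. Let $b$ be smooth, let $1<q<2$, and let $\kappa$ and $f$ be H\"older continuous, with $f=0$ at the initial time. Then each of the equations $\cL w+\kappa w=f$ and $\cL w+b|Dw|^q=f$ has a solution in $C^{2+\alpha,1+\alpha/2}(\overline\Omega)$ for some $\alpha>0$. See \cite[Theorems IV.5.2 and V.6.1]{LSU}.
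\end{enumerate}

\subsection*{Example: proof of Theorem \ref{optimal}}

Let $\ell(\sigma)=\eta(e^{-\sigma})/(\lambda+6)$, which is nondecreasing for $\sigma>0$. Take $\sigma_0$ large, so that $b_0:=\ell(\sigma_0)\ge2$, and solve
\[
\dot b=1-b^2/\ell^2,\qquad b(\sigma_0)=b_0,
\]
where the dot means $d/d\sigma$. Since $\ell$ is nondecreasing, we have $b_0\le b\le\ell$ and $0\le\dot b\le1$. Also $b^{-2}=\ell^{-2}+\dot b\,b^{-2}$, so on every interval in $[\sigma_0,\infty)$,
\begin{equation}\label{bl}
\int\ell^{-2}\,d\sigma\le\int b^{-2}\,d\sigma\le\int\ell^{-2}\,d\sigma+1/b_0.
\end{equation}
For $0<\mu\le1$, let $\sigma(t)$ solve $\sigma'=\mu b(\sigma)^2$ with $\sigma(-4)=\sigma_0$. Define
\[
u(x,t)=b^{-1}\exp\big(-\sigma-b\,(x_1+2)\big),\qquad\sigma=\sigma(t),\quad b=b(\sigma(t)).
\]
For $|x|<2$ we have $|Du|=bu\le e^{-\sigma}$ and
\[
-u_t=\mu b^2u\big(1+\dot b/b+\dot b\,(x_1+2)\big)\in[0,6b^2u].
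\]
Consequently
\[
0\le\lambda\Delta u-u_t\le(\lambda+6)b^2u\le\eta(e^{-\sigma})|Du|\le\phi(|Du|),
\]
and \eqref{ext} holds.

Suppose $I<\infty$. By \eqref{bl}, $\int_{\sigma_0}^\infty b^{-2}\,d\sigma<15/4$ for large $\sigma_0$. We can thus choose $\mu\le1$ so that $\sigma(t)\to\infty$ as $t\to-1/4$. Since $b\le b_0+\sigma$, the functions $u,u_t,Du,D^2u$ tend to zero at that time. Extending $u$ by zero proves (a).

Suppose $I=\infty$, and take $\mu=1$. By \eqref{bl}, $\sigma(t)$ exists for all $t\ge-4$, and $0<u\le e^{-\sigma_0}$. Put $p(t)=e^{-\sigma(t)}$. Then $u(0,t)\le p(t)$ and $\log(p(t)/u(0,t))\le3b$. Hence
\[
\int_{p(0)}^{p(-3)}\frac{ds}{s\eta^2}\ge\frac{3-1/b_0}{(\lambda+6)^2},\qquad
\int_{u(0,-3)}^{p(-3)}\frac{ds}{s\eta^2}\le\frac{3/b_0}{(\lambda+6)^2}.
\]
Subtracting and using $b_0\ge2$ proves (b). \qed

\section{Proof of Main Theorem}\label{s:m}

Throughout this section $1<q<2$, and $\gamma=\gamma(q)>0$ is given by \eqref{scale}.

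\subsection{The Harnack inequality}\label{s:a}

We first show that a large value propagates backward in time along a crossing.

\begin{lemma}\label{curve}
Let $\delta>0$, and let $u$ be continuous with $L^+u\le\delta(1+|Du|^q)$ in a neighborhood of $\overline{Q_1(z_0)}$. Then there is a crossing $\Gamma$ such that $u\ge u(z_0)-3\delta$ on $z_0+\Gamma$.
\end{lemma}

\begin{proof}
Let $\bar u=u-2\delta t$. Every neighborhood of a point $z^*=(x^*,t^*)$ contains a point $z'$ with $t'<t^*$ and $\bar u(z')>\bar u(z^*)$. Otherwise
\[
\bar u-|x-x^*|^4-(t^*-t)^2-\ve/(t^*-t)
\]
would have local maxima in $\{t<t^*\}$ converging to $z^*$ as $\ve\to0$, and the inequality for $u$ would give $2\delta\le\delta$.

Let $U=\{\bar u>\bar u(z_0)-\delta\}$. Let $\mathcal R$ consist of $z_0$ and of the endpoints of all polygonal lines in $U$ that start at $z_0$ and along which $t$ strictly decreases. Suppose that $\mathcal R\subset\overline{Q_1(z_0)}$, and let $z^*$ maximize $\bar u$ over $\overline{\mathcal R}$. A small Euclidean ball around $z^*$ lies in $U$. It contains a point $z'$ as above, and also a point of $\mathcal R$ whose time is greater than $t'$. Joining these two points shows that $z'\in\mathcal R$, which contradicts the choice of $z^*$.

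So one of the polygonal lines leaves $\overline{Q_1(z_0)}$. We stop it at its first point on $\partial_pQ_1(z_0)$. On the resulting curve, $u>u(z_0)-\delta-2\delta(t_0-t)\ge u(z_0)-3\delta$.
\end{proof}

The next lemma is the heart of part (a). None of its constants depends on $\sup u$.

\begin{lemma}\label{core}
There are universal $c_0\in(0,1)$ and $C_*\ge2$ with the following property. Suppose that
\begin{equation}\label{theta}
h(\theta)\ge C_*\theta^\gamma\quad\text{for some }\theta\in(0,1/4].
\end{equation}
Then there is $\delta=\delta(n,\lambda,\Lambda,q,\theta)\in(0,1/100]$ such that every bounded nonnegative $u\in S(\delta(1+s^q);D)$ with $u(0,0)\ge1$ satisfies $u\ge c_0$ in $T$.
\end{lemma}

\begin{proof}
Put $A=\theta^{-\gamma}\ge2$ and $\mu=\delta/\lambda$. We take $\delta\le1/100$ so small that $2\mu A\le1$ and $30\delta\le c_0$, where $c_0$ is fixed in Case 1 below. Since $1+s^q\le2+s^2$, the function
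\[
v=\frac{1-e^{-\mu u}}\mu+2\delta(t+5)
\]
satisfies $L^-v\ge e^{-\mu u}(L^-u+\delta|Du|^2)+2\delta\ge0$. This computation is justified in the viscosity sense by applying it to test functions. Moreover,
\[
\tfrac12\min\{u,2A\}\le v\le u+30\delta.
\]
It is therefore enough to prove that $v\ge2c_0$ in $T$. We argue by induction on the integer $k\ge1$ for which $u\le A^k$ in $D$. When $k=1$ only the first of the following cases occurs.

\emph{Case 1: $u\le2A$ in $Q_1$.} In the same way as above,
\[
\bar v=\frac{e^{\mu u}-1}\mu-6\delta(t+1)
\]
satisfies $L^+\bar v\le2\delta e^{\mu u}-6\delta\le0$ in $Q_1$. Also $\bar v\le2u\le4v$ in $Q_1$, and $\bar v(0,0)\ge1/2$. Lemma \ref{KS} gives
\[
\tfrac12\le C\|v\|_{L^{p_0}(Q_1)}\le C'\inf_Tv.
\]
We set $c_0=\min\{1/2,1/(4C')\}$, which is universal.

\emph{Case 2: $u(z_0)>2A$ for some $z_0\in Q_1$.} By Lemma \ref{curve}, $u\ge A$ on $z_0+\Gamma$ for some crossing $\Gamma$. For $(\bar x,\bar t)\in z_0+\Gamma$, consider
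\[
A^{-1}u(\bar x+\theta x,\bar t+\theta^2t),\qquad(x,t)\in D.
\]
This function is well defined, and by \eqref{scale} it belongs to $S(\delta(\theta^{\gamma+2}+s^q);D)\subset S(\delta(1+s^q);D)$. It is at most $A^{k-1}$, and it is at least $1$ at the origin. By the induction hypothesis, it is at least $c_0$ in $T\supset\tQ_1(0,9)$. Thus, with $z_1=z_0+(0,9\theta^2)$,
\[
v\ge c_0A/2\quad\text{in }z_1+\Gamma_\theta.
\]
Since $\tQ_2(z_1)\subset D$, the definition of $h$ and \eqref{theta} give
\[
v\ge c_0Ah(\theta)/2\ge c_0C_*/2\quad\text{on }z_1+K.
\]
By expansion of positivity, $v\ge c_1c_0C_*/2$ in $T$, with a universal $c_1\in(0,1)$. We set $C_*=4/c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $q<q_*$, then $\gamma>\gamma_*$, and so \eqref{theta} holds. We prove \eqref{harnack} assuming only \eqref{theta}; this will be used again below.

The function $u(\rho x,\rho^2t)$ satisfies \eqref{ext} with $\rho^2\phi(s/\rho)$ in place of $\phi$, and this replaces $\eta_q(s)$ by $\rho\eta_q(s/\rho)$. We may thus take $\rho=1$. By \eqref{eta}, for $m,r>0$ the function $m^{-1}u(\bar x+rx,\bar t+r^2t)$ satisfies \eqref{ext} with the nonlinearity $r\eta_q(m/r)(1+s^q)$. Let $(\bar x,\bar t)\in B_1\times[-3,0]$, $r\le1/100$ and $\bar t+10r^2\le0$. Then Lemma \ref{core} gives
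\begin{equation}\label{step}
u(\bar x,\bar t)\ge m\ \text{ and }\ r\eta_q(m/r)\le\delta\quad\Longrightarrow\quad u\ge c_0m\ \text{ on }B_r(\bar x)\times\{\bar t+10r^2\}.
\end{equation}

Fix $z^\pm\in Q_1^\pm$ with $M=u(z^-)>u(z^+)$. Put $E=1+\eta_q$, $\omega=c_0^{1/(2-q)}$, and
\[
p_j=\omega^jM,\qquad r_j=\delta/E(p_j),\qquad m_j=r_jp_j\qquad(j\ge0).
\]
By \eqref{eta}, $E(s)\ge(s/p)^{q-1}E(p)$ for $s\le p$. It follows that $m_{j+1}\le\omega^{2-q}m_j=c_0m_j$, and that $r\eta_q(m_j/r)\le\delta$ for all $0<r\le r_j$. Also $m_0\le M$.

We move along the segment from $z^-$ to $z^+$ in steps of duration $10r_0^2,10r_1^2,\dots$. If a step would pass $z^+$, we shorten it to end there. The segment has speed at most $8$, so a step of duration $10r^2$ changes $x$ by at most $80r^2<r$. By \eqref{step}, $u\ge m_j$ at the point reached after $j$ steps. The full steps satisfy $\sum10r_j^2\le3$, and
\[
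\int_{p_{j+1}}^{p_j}\frac{ds}{sE(s)^2}\le Cr_j^2.
\]
If $z^+$ is never reached, we conclude that $\int_0^Mds/(sE^2)\le C$. If it is reached after $J$ steps, then $u(z^+)\ge m_J$ and $\int_{p_J}^Mds/(sE^2)\le C$. The remaining part of the integral satisfies
\[
\int_{m_J}^{p_J}\frac{ds}{sE(s)^2}\le\frac1{E(p_J)^2}\int_{r_J}^1\sigma^{1-2q}\,d\sigma\le CE(p_J)^{2q-4}\le C.
\]
This proves \eqref{harnack}.

If $u$ does not depend on $t$, we join two points of $B_1$ by spatial steps of length $r_j/2$. The full steps now satisfy $\sum r_j\le4$. We have $\int_{p_{j+1}}^{p_j}ds/(sE)\le Cr_j$ and $\int_{m_J}^{p_J}ds/(sE)\le CE(p_J)^{q-2}\le C$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intrinsic}]
Take $C=e^{5C_0}$. By \eqref{eta}, $\rho\eta_q(s/\rho)\le1$ for $s\in[m/C,Cm]$. If $u(z^-)>Cu(z^+)$, the range of integration in \eqref{harnack} contains $[m/C,m]$ or $[m,Cm]$. The integral is then at least $5C_0/4$, a contradiction.

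Under (P1)--(P3), we have $\eta(\sigma)\le C\sigma^{q-1}$ for $\sigma\ge1$, and $\eta(m\eta(m))\le C\eta(m)$, by \cite[Proposition 2.3]{J}. The first bound and (P3) give $\eta_q\le C\eta$. If $R\ge1$ and $\rho=1/(R\eta(m))$, then \eqref{eta} and the second bound give
\[
\rho\eta_q(m/\rho)\le R^{q-2}\,\frac{\eta_q(m\eta(m))}{\eta(m)}\le CR^{q-2}.
\]
This is as small as required once $R$ is large.
\end{proof}

\subsection{Sharpness of the range}

Let $\Omega=B_{3/2}\times(-2,3]$. We first replace the supersolution in Definition \ref{def} by a smooth supersolution of a linear equation. The proof is in the appendix.

\begin{lemma}\label{linear}
Let $0<r\le1/4$. There are a crossing $\Gamma$, a point $z_*\in K$, an operator $\cL=\partial_t-\tr(aD^2)$ with $a$ smooth and $\lambda I\le a\le\Lambda I$ in $\overline\Omega$, and a smooth function $V\ge0$ in $\overline\Omega$, such that
\[
\cL V\ge0,\qquad|DV|\le C/r,\qquad V\ge1\ \text{ in }\Gamma_{r/2},\qquad V(z_*)\le Ch(r),
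\]
with $C$ universal.
\end{lemma}

We now build solutions that are arbitrarily large on $\Gamma$ and are controlled by $r^{-\gamma}V$ where $V$ is small.

\begin{lemma}\label{wlem}
In the setting of Lemma \ref{linear}, let $W=C_1r^{-\gamma}V$, with a suitable $C_1=C_1(n,\lambda,\Lambda,q)\ge4$. For every $H>0$ there is a nonnegative $w\in C^{2+\alpha,1+\alpha/2}(\overline\Omega)$, vanishing on $\partial_p\Omega$, such that:
\begin{enumerate}[(a)]
\item $w\in S(s^q;\tQ_{3/4})$, and $\cL w=-|Dw|^q$ in $\{V<1\}$;
\item $w\ge H$ on $\Gamma$;
\item $w\le W/2$ in $\{V\le1/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1=(x_1,t_1)$ be the lower endpoint of $\Gamma$. Take smooth cutoffs $\chi,\chi_0$ with values in $[0,1]$. The first equals $1$ in $\Gamma_{r/4}$ and is supported in $\Gamma_{r/2}$. The second equals $1$ in $\tQ_{r/8}(z_1)$ and is supported in $\tQ_{r/4}(z_1)$. For $k>0$, use (E2) to solve
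\[
\cL w+(1-\chi)|Dw|^q=k\chi_0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial_p\Omega.
\]
Then $w\ge0$. Since $L^+w\le\cL w\le L^-w$ and $\chi_0=0$ in $\tQ_{3/4}$, (a) holds.

Let $s=r/8$. In $Q_s(z_1)$ we have $\cL w=k$, so by comparison
\[
w\ge\frac k{1+2n\Lambda}\big(t-t_1+s^2-|x-x_1|^2\big)\quad\text{in }Q_s(z_1).
\]
Thus $w\ge ckr^2$ on $B_{s/2}(x_1)\times\{t_1\}$. Since $w$ is a supersolution in $\Gamma_{r/4}$, Lemma \ref{expand}(a) gives $w\ge c'k$ on $\Gamma$, with $c'>0$ independent of $k$. Taking $k$ large proves (b).

For (c), let $\Psi(y)=Br^{-\gamma}\big((1-y)^{-\gamma}-1\big)$ for $0\le y<1$. In $\{V<1\}$ we have
\[
\cL\Psi(V)\ge-\Lambda\Psi''(V)|DV|^2\ge-\Lambda(C/r)^{2-q}\Psi''(V)|DV|^q.
\]
Because $(\gamma+1)q=\gamma+2$, the quotient $r^{q-2}\Psi''/(\Psi')^q$ is the constant $(\gamma+1)(B\gamma)^{1-q}$. For large $B=B(n,\lambda,\Lambda,q)$, therefore,
\[
\cL\Psi(V)\ge-|D\Psi(V)|^q.
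\]
Also $\Psi(V)\to\infty$ as $V\to1$, and $\Psi(V)\ge w$ on $\partial_p\Omega$. By comparison, $w\le\Psi(V)$ in $\{V<1\}$. Since $\Psi(y)\le Cr^{-\gamma}y$ for $y\le1/2$, (c) follows.
\end{proof}

The negation of the conclusion of Theorem \ref{main}(b) is the following property.
\begin{enumerate}
\item[$(H_q)$] There is $\ve_0\in(0,1)$ such that every nonnegative $u\in S(s^q;Q_2)$ with $\sup_{Q_1^-}u\ge1/\ve_0$ satisfies $\inf_{Q_1^+}u\ge\ve_0$.
\end{enumerate}

\begin{lemma}\label{necessary}
If $(H_q)$ holds, then $r^{-\gamma}h(r)\to\infty$ as $r\to0$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ depend only on $n,\lambda,\Lambda,q,\ve_0$. For $r\le1/4$, take $V$, $W$ and $w$ from Lemmas \ref{linear} and \ref{wlem}, with $H=r^{-\gamma}/\ve_0$. By \eqref{scale}, we can apply $(H_q)$ to $w$ at every scale $s\ge r$. If $z_0=(x_0,t_0)\in\Gamma$ and $\tQ_{2s}(z_0)\subset\tQ_{3/4}$, we obtain
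\begin{equation}\label{wlow}
w\ge\ve_0s^{-\gamma}\quad\text{in }B_s(x_0)\times[t_0+\tfrac34s^2,t_0+s^2].
\end{equation}

\emph{Step 1: a first lower bound.} By Lemma \ref{wlem}(c), $W\ge\min\{w,r^{-\gamma}\}$ in $\Omega$. Taking $z_0=0$ and $s=1/4$ in \eqref{wlow}, we get $W\ge\ve_0$ on $B_{1/4}\times\{1/16\}$. Expansion of positivity gives $W(z_*)\ge c$. Since $W(z_*)\le Cr^{-\gamma}h(r)$,
\begin{equation}\label{first}
h(r)\ge cr^\gamma\qquad\text{for all }0<r\le1/4.
\end{equation}

Now fix $A\ge8$. We show that $W(z_*)\ge cA$ for all sufficiently small $r$, which proves the lemma. Choose $\sigma\in(0,1/2]$ with $\ve_0\sigma^{-\gamma}\ge A$, and set
\[
B=(4+n\Lambda)A\sigma^{-2}+1+A^2/2,\qquad\vartheta=\lambda/(B+2).
\]
Choose an integer $N>Be^{A/\vartheta}$. Let $\rho_j=2^{-j/(\gamma+1)}$, and let $\mathcal J$ be a set of $N$ integers $j$ with $\rho_j\le1/16$. Finally, take $r$ so small that
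\begin{equation}\label{small}
r\le\sigma\rho_j\quad\text{and}\quad(A+\vartheta e^{A/\vartheta})\rho_j^{-\gamma}<r^{-\gamma}\qquad\text{for all }j\in\mathcal J.
\end{equation}

\emph{Step 2: a scale with little absorption.} Put
\[
f_j=\big(\min\{|Dw|,2^{j+1}\}-2^j\big)_+^q.
\]
Then $\sum_jf_j\le|Dw|^q$, and $f_j=\rho_j^{-\gamma-2}$ wherever $|Dw|\ge2\rho_j^{-\gamma-1}$.

Let $\xi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[1/2,\infty)$. The function $Y=W-\xi(V)w$ satisfies $W/2\le Y\le W$. Let $\kappa=k(V-1/4)_+$. For $k$ large enough,
\[
(\cL+\kappa)Y\ge|Dw|^q\quad\text{in }\Omega.
\]
Indeed, in $\{V<1/3\}$ this follows from Lemma \ref{wlem}(a). In $\{V\ge1/3\}$ we have $\kappa Y\ge k/18$, while $\cL Y$ and $Dw$ are bounded and do not depend on $k$.

By (E2), there is $\zeta_j\ge0$ with $(\cL+\kappa)\zeta_j=f_j$ in $\Omega$ and $\zeta_j=0$ on $\partial_p\Omega$. The maximum principle gives $\sum_{j\in\mathcal J}\zeta_j\le Y\le W$. Hence $N\zeta_j(z_*)\le W(z_*)$ for some $j\in\mathcal J$. We fix this $j$, and write $\rho=\rho_j$ and $Z=W+N\zeta_j$. Then $Z(z_*)\le2W(z_*)$, and
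\begin{equation}\label{Z}
Z<r^{-\gamma}\quad\Longrightarrow\quad V<1/4\quad\Longrightarrow\quad\cL Z\ge Nf_j\ \text{ and }\ w\le Z.
\end{equation}
In particular, $\widehat Z=\min\{Z,r^{-\gamma}\}$ is a nonnegative supersolution in $\Omega$.

\emph{Step 3: $Z$ is large along the crossing.} Let $\Gamma'$ be the arc of $\Gamma$ from the origin to the first point with $\|z\|=1/4$. We claim that, for every $z_0\in\Gamma'$,
\begin{equation}\label{claim}
\widehat Z\ge\tfrac14A\rho^{-\gamma}\quad\text{on }B_\rho(x_0)\times\{t_0+\sigma^2\rho^2\}.
\end{equation}
Let $\tilde w=\rho^\gamma w(x_0+\rho x,t_0+\rho^2t)$, and define $\tilde Z$ in the same way. Let $\tilde f=\rho^{\gamma+2}f_j(x_0+\rho x,t_0+\rho^2t)$, and let $\tilde\cL$ be the rescaled operator. Then $\tilde f=1$ wherever $|D\tilde w|\ge2$. By \eqref{wlow} with $s=\sigma\rho$, we have $\tilde w\ge A$ in $B_\sigma\times[\frac34\sigma^2,\sigma^2]$.

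In $\mathcal A=\{\sigma<|x|<2\}\times(\frac34\sigma^2,\sigma^2]$, consider
\[
\varphi=A\Big(\frac{4t}{\sigma^2}-3-\frac{|x|}2\Big).
\]
It satisfies $\varphi\le A$, $|D\varphi|=A/2$ and $\tilde\cL\varphi\le(4+n\Lambda)A\sigma^{-2}$. On $\partial_p\mathcal A$ we have $\varphi\le\tilde w$, since $\varphi\le0$ on the bottom and on the outer side. Let
\[
\Theta(y)=\vartheta\log(1+y/\vartheta),\qquad\text{so that}\quad\Theta(y)\le y,\quad\Theta'=e^{-\Theta/\vartheta},\quad\Theta''=-(\Theta')^2/\vartheta.
\]

Suppose that $\tilde w+\Theta(\tilde Z)-\varphi$ has a negative minimum over $\overline{\mathcal A}$. It is attained at a point of $\mathcal A$. At that point $\Theta(\tilde Z)<A$, so $\Theta'(\tilde Z)\ge e^{-A/\vartheta}$ and $\tilde Z\le\vartheta e^{A/\vartheta}$. By \eqref{small}, \eqref{Z} and Lemma \ref{wlem}(a), we have there $\tilde\cL\tilde Z\ge N\tilde f$ and $\tilde\cL\tilde w=-|D\tilde w|^q$. Put $p=\Theta'(\tilde Z)D\tilde Z$. At the minimum point $D\tilde w=D\varphi-p$, and therefore $|D\tilde w|^q\le1+A^2/2+2|p|^2$. Consequently
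\[
0\ge\tilde\cL\big(\tilde w+\Theta(\tilde Z)-\varphi\big)\ge-B-2|p|^2+e^{-A/\vartheta}N\tilde f+\frac\lambda\vartheta|p|^2,
\]
that is,
\[
B|p|^2+e^{-A/\vartheta}N\tilde f\le B.
\]
This forces $|p|\le1$, so that $|D\tilde w|\ge A/2-1\ge2$ and $\tilde f=1$. But then $N\le Be^{A/\vartheta}$, contrary to the choice of $N$.

Hence $\tilde w+\tilde Z\ge\varphi$ in $\mathcal A$, and so $\tilde w+\tilde Z\ge A/2$ on $B_1\times\{\sigma^2\}$. Together with \eqref{Z} and \eqref{small}, this gives \eqref{claim}.

\emph{Step 4: conclusion.} By \eqref{claim} and expansion of positivity at scale $\rho$, we have $\widehat Z\ge cA\rho^{-\gamma}$ in $\tQ_\rho(x_0,t_0+3\rho^2)$ for every $z_0\in\Gamma'$. Here $c$ does not depend on $\sigma$. The arc $\Gamma'$ is a crossing dilated by the parabolic factor $1/4$. The definition of $h$ and \eqref{first} therefore give
\[
\widehat Z\ge cA\rho^{-\gamma}h(4\rho)\ge cA\quad\text{on }B_{1/8}\times\{3\rho^2+1/8\}.
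\]
One more expansion of positivity yields $cA\le\widehat Z(z_*)\le2W(z_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that $(H_q)$ holds. We must show that $q<q_*$. By Lemma \ref{necessary}, $h(\theta)>C_*\theta^{\gamma(q)}$ for some $\theta\le1/4$. By continuity, \eqref{theta} holds with the same $\theta$ for some $q'\in(q,2)$.

The proof of part (a) then gives \eqref{harnack} for $\phi(s)=s^{q'}$, where $\eta_{q'}(s)=s^{q'-1}$. With $\rho=1$ the integrand is at least $1/(4s)$ on $(0,1)$, so $(H_{q'})$ holds. Applying Lemma \ref{necessary} to $q'$, we get $h(r)\ge r^{\gamma(q')}$ for small $r$. Thus $\gamma_*\le\gamma(q')<\gamma(q)$, which means $q<q_*$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{value}]
Recall that $1/(q_*-1)=1+\gamma_*$, and put $\nu=\Lambda/\lambda$.

\emph{Upper bounds for $h$ when $n\ge2$.} Write $x=(x_1,x')$, and take the crossing $g(t)=-te_1/r^2$, $-r^2\le t\le0$. Then $\Gamma_r\subset\{|x'|<r,\ -2r^2<t<r^2\}$. Let $\chi(t)$ be smooth and nondecreasing, equal to $0$ for $t\le-3r^2$ and to $1$ for $t\ge-2r^2$. The function
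\[
v=C\chi(t)\Big(\frac{r^2}{t+4r^2}\Big)^{(n-1)/2}\exp\Big(-\frac{|x'|^2}{4\lambda(t+4r^2)}\Big)
\]
satisfies $L^-v\ge v_t-\lambda\Delta v\ge0$. For a suitable universal $C$ it is at least $1$ in $\Gamma_r$. So $h(r)\le Cr^{n-1}$.

Next take the crossing $g\equiv0$, and let $\alpha=(n-1)\nu-1\ge0$. Since $P^-(D^2|x|^{-\alpha})=0$ for $x\ne0$, the function $\min\{1,(r/|x|)^\alpha\}$ is admissible. So $h(r)\le(2r)^\alpha$. Together these bounds give $1+\gamma_*\ge\max\{n,(n-1)\nu\}$.

\emph{Two subsolutions when $n\ge2$.} Let $G=t^{-\beta/2}f(\xi)$ with $\xi=|x|/\sqrt{\lambda t}$ for $t>0$, and let $G=0$ for $t\le0$. We take either
\[
\beta=n\nu,\quad f=e^{-\xi^2/4},\qquad\text{or}\qquad\beta=(n-1)\nu+11,\quad f=(20+\xi^2)^5e^{-\xi^2/4}.
\]
Then $f'/f=-\xi k/2$, where $k=1$ in the first case and $k=\xi^2/(20+\xi^2)$ in the second. The matrix $\lambda tD^2G/G$ has the eigenvalue $-k/2$ with multiplicity $n-1$, and the radial eigenvalue $\mu=\xi^2k^2/4-(\xi k)'/2$. With $\mu_-=\max\{-\mu,0\}$, this gives
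\[
\frac{2t}GL^-G=-\beta+\frac{\xi^2k(1-k)}2+(\xi k)'+2(\nu-1)\mu_-+(n-1)\nu k.
\]
In the first case $2\mu_-\le1$, so the right side is nonpositive. In the second case $\xi^2(1-k)=20k$ and $(\xi k)'=3k-2k^2$. The second and third terms thus add up to $8k^2+3k\le11$. Moreover,
\[
2\mu_-\le(3k-10k^3)_+\le1-k,
\]
because $4k-10k^3<1$ on $[0,1]$. So the last two terms add up to at most $(n-1)\nu$. In both cases $G$ is smooth away from the origin and satisfies $L^-G\le0$ there. By homogeneity, $G(z)\le C_2\|z\|^{-\beta}$ with $C_2$ universal.

\emph{Lower bound for $h$ when $n\ge2$.} Let $\Gamma$ and $v$ be as in Definition \ref{def}. Let $\ve\le1/2$ be a small universal constant, let $r<\ve$, and put $J=\lfloor\ve/r\rfloor$. Choose $z_j\in\Gamma$ with $\|z_j\|=jr$ for $1\le j\le J$, and set
\[
\Phi(z)=\sum_{j=1}^J\big(G(z-z_j)-C_2\big).
\]
Since $P^-$ is superadditive, $L^-\Phi\le0$ outside $\Gamma$. For $z\notin\Gamma_r$ we have $\|z-z_j\|\ge\max\{r,|\,\|z\|-jr|\}$. As $\beta\ge2$, it follows that $\Phi\le Cr^{-\beta}$ outside $\Gamma_r$. Also $\Phi\le0$ on $\partial_p(B_{3/2}\times(-2,1])$. By comparison, $v\ge cr^\beta\Phi$ in the part of this cylinder that lies outside $\Gamma_r$.

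On $B_\ve\times\{\ve^2\}$ we have $G(z-z_j)\ge c\ve^{-\beta}\ge2C_2$ if $\ve$ is small enough. Hence $v\ge cr^\beta J\ge cr^{\beta-1}$ there. Expansion of positivity gives $h(r)\ge cr^{\beta-1}$. So $1+\gamma_*\le\beta$ for both choices of $\beta$.

\emph{The case $n=1$.} After a reflection, either $g(-\tau)=1$ or $\tau=1$. Take the barrier $\psi$ of Lemma \ref{expand}(a) with $s=1/4$ and $t_0=-\tau$. As its axis, use the line $x=1/2$ in the first case, and the segment from $(-3/2,-1)$ to $(1/2,0)$ in the second. Consider the region $\{g(t)<x<15/8,\ -\tau<t\le0\}$. We have $\psi\le1\le v$ on $\Gamma$, and $\psi=0$ on the rest of its parabolic boundary. So $v\ge\psi$ in this region, and $v\ge c$ on $[3/8,5/8]\times\{0\}$. Expansion of positivity gives $h(r)\ge c$, whence $\gamma_*=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
Choose $\Gamma$ and $v$ as in Definition \ref{def}, and $z_*\in K$, with $v(z_*)\le2h(r)$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ in $\Gamma_{3r/4}$ and supported in $\Gamma_r$. Put $k=64(1+2n\Lambda)r^{-2}$. By (E1), we can solve
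\[
L^-U=k\chi(1-U)\quad\text{in }B_{7/4}\times(-3,7/2],
\]
with zero data on the parabolic boundary. Then $0\le U\le1$, so $L^-U\ge0$, and (E1) gives $|DU|\le C/r$ near $\overline\Omega$. Wherever $U>v$ we have $v<1$, hence $\chi=0$ and $L^-U=0$. By comparison, $U\le v$.

Let $z_0\in\Gamma_{r/2}$ and $s=r/4$, so that $\chi=1$ in $Q_s(z_0)$. The function
\[
\underline U=\tfrac34-s^{-2}\big(|x-x_0|^2+t_0-t\big)
\]
is negative on $\partial_pQ_s(z_0)$, and $L^-\underline U=k/4\le k(1-\underline U)$ in $Q_s(z_0)$. Thus $U(z_0)\ge3/4$.

Let $\ve=h(r)$. Since $U$ is $C^{2,1}$ near $\overline\Omega$, a sufficiently fine mollification $U_1\ge0$ of $U$ satisfies
\[
L^-U_1>-\ve\ \text{ and }\ |DU_1|\le C/r\ \text{ in }\overline\Omega,\qquad U_1\ge\tfrac12\ \text{ in }\Gamma_{r/2},\qquad U_1(z_*)\le3\ve.
\]
Near each point of $\overline\Omega$ there is a constant matrix $a$ with $\lambda I\le a\le\Lambda I$ and $\partial_tU_1-\tr(aD^2U_1)>-\ve$. These conditions are convex in $a$, so a partition of unity gives a smooth $a$ with $\cL U_1>-\ve$ in $\overline\Omega$. The function $V=2U_1+2\ve(t+2)$ has all the required properties.
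\end{proof}

\begin{thebibliography}{LSU}

\bibitem[AD]{AD} D. Albritton and H. Dong, \emph{Regularity properties of passive scalars with rough divergence-free drifts}, arXiv:2107.12511.

\bibitem[A]{A} V. Arya, \emph{An intrinsic Harnack inequality for some non-homogeneous parabolic equations in non-divergence form}, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2105.07616.

\bibitem[AJ]{AJ} V. Arya and V. Julin, \emph{H\"older continuity and Harnack estimate for non-homogeneous parabolic equations}, Math. Ann. (2024), doi:10.1007/s00208-024-02979-6; arXiv:2405.03283.

\bibitem[BL]{BL} S. Benachour and Ph. Lauren\c cot, \emph{Global solutions to viscous Hamilton--Jacobi equations with irregular initial data}, Comm. Partial Differential Equations 24 (1999).

\bibitem[IS]{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, in: An Introduction to the K\"ahler--Ricci Flow, Lecture Notes in Math. 2086, Springer, 2013.

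\bibitem[J]{J} V. Julin, \emph{Generalized Harnack inequality for nonhomogeneous elliptic equations}, Arch. Ration. Mech. Anal. 216 (2015); arXiv:1311.3619.

\bibitem[K]{K} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.

\bibitem[KS]{KS} N. V. Krylov and M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).

\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem[LL]{LL} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints}, Math. Ann. 283 (1989).

\bibitem[W1]{W1} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations I}, Comm. Pure Appl. Math. 45 (1992).

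\bibitem[W2]{W2} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations II}, Comm. Pure Appl. Math. 45 (1992).

\end{thebibliography}

\end{document}
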